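\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\co}{\colon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ti}{\mbox{-}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\mop}{\mathrm{o}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\ldual}[1]{{}^\vee\!#1}

\begin{document}
\title{The double of a Hopf monad without autonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

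\begin{abstract}
Brugui\`eres and Virelizier attached to each centralizable Hopf monad $T$ on an autonomous category $\cc$ a quasitriangular Hopf monad $D_T$ whose modules form the center of the category of $T$-modules. We extend their theorem to closed monoidal categories, under a stability condition on centralizers. In particular, if $\cc$ is cocomplete and closed and has a dense subcategory of dualizable objects, then every Hopf monad which is centralizable on both sides has a double. No dualizability is required of the $T$-modules, and no exactness of $T$. If $T$ is faithfully flat, we prove that the lax center of its module category equals the center; one centralizer then suffices, and the double is given by an invertible distributive law. For an arbitrary Hopf monad on an arbitrary monoidal category, a double exists over the relative center. Counterexamples show that the original statement fails in several ways when autonomy is simply deleted.
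\end{abstract}
\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section*{Introduction}

The center construction turns any monoidal category into a braided one, and a basic problem is to present the result as a category of modules. For the representations of a finite-dimensional Hopf algebra, the Drinfeld double does this. Building on work of Day and Street \cite{DS}, Brugui\`eres and Virelizier \cite{BV12} solved the problem for the category $T\ti\cc$ of modules over a Hopf monad $T$ on an autonomous category $\cc$. They assume that $T$ is centralizable, which in their setting amounts to the existence of the coends
\[
Z_T(X)=\int^{Y\in\cc}\ldual{(TY)}\ot X\ot Y .
\]
Their main theorem \cite[Theorems 5.6, 6.1, 6.4, 6.5]{BV12} states that $Z_T$ is a Hopf monad, that there is an invertible comonoidal distributive law $\Omega\co TZ_T\to Z_TT$, and that $D_T=Z_T\circ_\Omega T$ is a quasitriangular Hopf monad with a braided isomorphism
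\begin{equation}\label{eq-main}
D_T\ti\cc\simeq\zz(T\ti\cc).
\end{equation}

This statement makes sense without duals: centralizers are defined in \cite{BV12} by a universal property, and Hopf monads on arbitrary monoidal categories were introduced in \cite{BLV}. To our knowledge, the theorem has nevertheless remained tied to duals. Its later developments \cite{HZ,Zor} assume autonomy and centralizability. The paper \cite{BV13} dispenses with the coend for a Hopf algebra in a braided autonomous category. The closest non-autonomous result is Schauenburg's double of a Hopf algebroid which is finitely generated projective over its base \cite{Sch00,Sch17}. His proof that this double is Hopf relies on the module category being generated by objects with duals.

In this paper we prove \eqref{eq-main} with no assumption on the duals of $T$-modules. We call a centralizer \emph{stable} if its universal property survives tensoring on the right with any object, and we call $T$ \emph{regular} if every lax half braiding relative to $T$ is invertible. Both conditions are automatic in an autonomous category. Our main result, Theorem~\ref{thm-main}, concerns a Hopf monad $T$ with a stable centralizer on a closed monoidal category $\cc$. Suppose either that $T$ is regular, or that $\cc$ has countable colimits and $T$ also has a stable centralizer on the other side. We construct a bimonad $\hZ_T$, equal to $Z_T$ in the regular case, and a comonoidal distributive law $\Lambda\co\hZ_TT\to T\hZ_T$ such that
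\[
D_T=T\circ_\Lambda\hZ_T
\]
is a quasitriangular Hopf monad satisfying \eqref{eq-main}. Moreover $T(\Lambda)$ is invertible. For autonomous $\cc$ this is the double of \cite{BV12}, with $\Omega=\Lambda^{-1}$.

The hypotheses simplify when $\cc$ has a dense subcategory of dualizable objects, as do modules over a commutative ring, bimodules over a finite-dimensional algebra, and ind-completions of tensor categories. Stability is then automatic. Hence, if $\cc$ has countable colimits, every Hopf monad which is centralizable on both sides has a double (Corollary~\ref{cor-dense}). We also prove that every faithfully flat Hopf monad on such a category is regular (Theorem~\ref{thm-regular}). For these monads, centralizability in the exact sense of \cite{BV12} yields an invertible $\Omega$ and a quasitriangular Hopf monad $Z_T\circ_\Omega T$ satisfying \eqref{eq-main}. The difficulty in both results is that $T\ti\cc$ need not be generated by dualizable objects even though $\cc$ is, and that $Z_T$ need not be given by any coend of the above form; see Example~\ref{exa-group}.

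If one accepts a different base category, no hypothesis is needed at all. Any Hopf monad $T$ on any monoidal category lifts to a quasitriangular Hopf monad on the relative center $\zz_T(\cc)$, whose modules form $\zz(T\ti\cc)$ (Theorem~\ref{thm-relative}). This is the elementary part of our argument, and it adapts a construction of Flake, Laugwitz and Posur \cite{FLP}.

The changes we make to the statement of \cite{BV12} are forced. We give examples in which $Z_T$ must be replaced by $\hZ_T$, in which there is no natural transformation $TZ_T\to Z_TT$, in which unstable centralizers produce a double that is not Hopf, and in which the center is not monadic over $\cc$.

The sections are arranged as follows. Section~\ref{sect-prelim} fixes notation and lists the results we quote. Section~\ref{sect-relative} constructs the double over the relative center. Section~\ref{sect-stable} studies stable centralizers and builds $\hZ_T$. The main theorem is proved in Section~\ref{sect-double}. Section~\ref{sect-flat} treats faithfully flat Hopf monads, and Section~\ref{sect-examples} contains the examples.

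\section{Preliminaries and notation}\label{sect-prelim}

\subsection{Monoidal categories}
Monoidal categories are taken to be strict, and colimits are small. We write $X\ot f$ for $\id_X\ot f$. If $V$ has a left dual $\ldual{V}$, then $V\ot ?$ is right adjoint to $\ldual{V}\ot ?$, and $?\ot V$ is left adjoint to $?\ot\ldual{V}$. An object is \emph{dualizable} if it has a left dual and a right dual.

A \emph{left internal Hom} from $M$ to $M'$ is a pair $(A,e\co A\ot M\to M')$ representing $\Hom(?\ot M,M')$. Right internal Homs represent $\Hom(M\ot ?,M')$. A monoidal category is \emph{closed} if it has both kinds of internal Homs. Its monoidal product then preserves colimits in each variable.

A small full subcategory $\aaa\subset\cc$ is \emph{dense} if each object of $\cc$ is the colimit of the canonical diagram of objects of $\aaa$ over it. We use the following standard consequence \cite[Chapter 5]{Kel}.
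\begin{enumerate}
\item[(D)] If $G,G'$ are functors on $\cc$ with the same target and $G$ preserves colimits, every natural transformation $G|_\aaa\to G'|_\aaa$ extends uniquely to $\cc$.
\end{enumerate}
We say that $\cc$ \emph{has enough duals} if it has a dense subcategory consisting of dualizable objects.

\subsection{Hopf monads}
Let $(T,\mu,\eta)$ be a bimonad on a monoidal category $\cc$, with comonoidal structure $T_2(X,Y)\co T(X\ot Y)\to TX\ot TY$ and $T_0\co T\un\to\un$. We denote a $T$-module and its underlying object by the same letter $N$, and its action by $r_N$. The free module on $X$ is $FX=(TX,\mu_X)$, and $\Hom_T$ stands for $T$-linear morphisms. We write $T^\mop$ for $T$ regarded as a bimonad on $\cc$ with the reversed monoidal product.

For an object $X$ and a module $N$, the \emph{Hopf operators}
\[
h^l_{X,N}=(TX\ot r_N)T_2(X,N),\qquad h^r_{N,X}=(r_N\ot TX)T_2(N,X)
\]
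are the $T$-linear morphisms $F(X\ot N)\to FX\ot N$ and $F(N\ot X)\to N\ot FX$ whose composites with $\eta$ are $\eta_X\ot N$ and $N\ot\eta_X$. The bimonad $T$ is a \emph{left} (resp.\ \emph{right}) \emph{Hopf monad} if $h^l$ (resp.\ $h^r$) is invertible, and a \emph{Hopf monad} if both are; see \cite[Theorem 2.15]{BLV}. On an autonomous category this agrees with the notion used in \cite{BV12}.

\begin{lem}\label{lem-ext}
Let $T$ be a Hopf monad, $X$ an object, and $N,N',W$ modules. Precomposition with $N\ot\eta_X\ot N'$ is a bijection
\[
\Hom_T(N\ot FX\ot N',W)\to\Hom_\cc(N\ot X\ot N',W).
\]
For $N=\un$ it is enough that $T$ be a left Hopf monad.
\end{lem}
\begin{proof}
The $T$-linear isomorphism $(N\ot h^l_{X,N'})h^r_{N,X\ot N'}$ carries $\eta_{N\ot X\ot N'}$ to $N\ot\eta_X\ot N'$, and $h^r_{\un,X\ot N'}$ is an identity.
\end{proof}

We call this bijection \emph{restriction}, and its inverse \emph{linear extension}.

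\subsection{Internal Homs, distributive laws, and R-matrices}
We quote three facts.
\begin{enumerate}
\item[(F1)] \cite[Theorem 3.6]{BLV} A bimonad on a closed monoidal category is a Hopf monad if and only if its category of modules is closed and the forgetful functor preserves left and right internal Homs.
\item[(F2)] \cite[Section 4, especially Theorem 4.7]{BV12} Let $P$ and $T$ be bimonads on a monoidal category, with units $u$ and $\eta$. Lifts $\tT$ of the bimonad $T$ to $P\ti\cc$ correspond to comonoidal distributive laws $\Lambda\co PT\to TP$. Here $\Lambda_X$ is the $P$-linear morphism $P(TX)\to\tT(PX)$ such that $\Lambda_Xu_{TX}=T(u_X)$. The functor $TP$ becomes a bimonad $T\circ_\Lambda P$ with unit $T(u)\eta$, and there is a strict monoidal isomorphism $(T\circ_\Lambda P)\ti\cc\simeq\tT\ti(P\ti\cc)$ over $\cc$. If $\Lambda$ is invertible, then $\Lambda^{-1}$ is a comonoidal distributive law and $\Lambda\co P\circ_{\Lambda^{-1}}T\to T\circ_\Lambda P$ is an isomorphism of bimonads.
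\item[(F3)] \cite[Section 8]{BV07} R-matrices for a bimonad $T$ on a monoidal category correspond to braidings $c$ on $T\ti\cc$, by $R_{X,Y}=c_{FX,FY}(\eta_X\ot\eta_Y)$. A bimonad with an R-matrix is called \emph{quasitriangular}.
\end{enumerate}

\section{The double over the relative center}\label{sect-relative}

In this section, $T$ is a Hopf monad on an arbitrary monoidal category $\cc$. We lift $T$ to its relative center and identify the modules over the lift.

\subsection{The relative center}
Let $\LL_T(\cc)$ be the category of pairs $(M,\sigma)$, where $M$ is an object of $\cc$ and $\sigma_N\co M\ot N\to N\ot M$ is a family of morphisms of $\cc$, natural in the $T$-module $N$, such that
\begin{equation}\label{eq-half}
\sigma_{N\ot N'}=(N\ot\sigma_{N'})(\sigma_N\ot N'),\qquad\sigma_\un=\id_M .
\end{equation}
Its morphisms $(M,\sigma)\to(M',\sigma')$ are the $f\co M\to M'$ with $(N\ot f)\sigma_N=\sigma'_N(f\ot N)$. It is monoidal, with $M\ot M'$ carrying $(\sigma_N\ot M')(M\ot\sigma'_N)$. The construction goes back to Majid \cite{Maj}. Passing from $\sigma$ to the family $\sigma_{FY}(M\ot\eta_Y)$ identifies $\LL_T(\cc)$ with the center relative to $T$ of \cite{BV12}.

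We write $\zz_T(\cc)$ for the full monoidal subcategory where all $\sigma_N$ are invertible, and we say that $T$ is \emph{regular} if $\zz_T(\cc)=\LL_T(\cc)$. A Hopf monad on an autonomous category is regular, since a mate of $\sigma_{N^\vee}$ inverts $\sigma_N$. An object of the center $\zz(T\ti\cc)$ is an object $(M,\sigma)$ of $\zz_T(\cc)$ together with an action of $T$ on $M$ for which each $\sigma_N$ is $T$-linear.

\subsection{Lifting a Hopf monad to its relative center}
For $(M,\sigma)$ in $\LL_T(\cc)$, set
\begin{equation}\label{eq-tilde}
\widetilde\sigma_N=h^r_{N,M}\,T(\sigma_N)\,(h^l_{M,N})^{-1}\co FM\ot N\to N\ot FM .
\end{equation}
This formula appears in \cite{BLV} for $M=\un$, and in \cite{FLP} for $M$ in the center of $\cc$.

\begin{thm}\label{thm-relative}
The assignment $(M,\sigma)\mapsto(TM,\widetilde\sigma)$ lifts $T$ to a quasitriangular Hopf monad $\tT$ on $\zz_T(\cc)$. There is a strict monoidal braided isomorphism
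\[
\tT\ti\zz_T(\cc)\simeq\zz(T\ti\cc)
\]
commuting with the forgetful functors to $\cc$.
\end{thm}

\begin{proof}
Let $(M,\sigma)$ be in $\LL_T(\cc)$. Then $\widetilde\sigma_N$ is the linear extension of $(N\ot\eta_M)\sigma_N$. Naturality of $\widetilde\sigma$ and the equations \eqref{eq-half} for $\widetilde\sigma$ are equalities between $T$-linear morphisms. They hold after restriction, hence they hold by Lemma~\ref{lem-ext}. If $\sigma$ is invertible, so is $\widetilde\sigma$, and $\tF(M,\sigma)=(FM,\widetilde\sigma)$ is an object of $\zz(T\ti\cc)$.

Let $(W,\gamma)$ be in $\zz(T\ti\cc)$ and let $f\co FM\to W$ be $T$-linear. The $T$-linear morphisms $\gamma_N(f\ot N)$ and $(N\ot f)\widetilde\sigma_N$ restrict to $\gamma_N(f\eta_M\ot N)$ and $(N\ot f\eta_M)\sigma_N$. So $f$ is a morphism in $\zz(T\ti\cc)$ if and only if $f\eta_M$ is a morphism in $\zz_T(\cc)$. Thus $\tF$ is left adjoint to the strict monoidal forgetful functor $\zz(T\ti\cc)\to\zz_T(\cc)$, with unit $\eta$ and counit $r$.

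The monad $\tT$ of this adjunction is a bimonad with product $\mu$ and unit $\eta$. Its comonoidal structure consists of the linear extensions of $\eta\ot\eta$ and $\id_\un$, which are $T_2$ and $T_0$. So $\tT$ lifts the bimonad $T$. Its Hopf operators lie over those of $T$, and $\zz_T(\cc)\to\cc$ reflects isomorphisms. Hence $\tT$ is a Hopf monad.

An action of $\tT$ on $(M,\sigma)$ is an action $r_M$ of $T$ such that $\sigma_N(r_M\ot N)=(N\ot r_M)\widetilde\sigma_N$. Precomposed with the isomorphism $h^l_{M,N}$, this equation reads $\sigma_Nr_{M\ot N}=r_{N\ot M}T(\sigma_N)$, which is the $T$-linearity of $\sigma_N$. The comparison functor is therefore a strict monoidal isomorphism. By (F3), the braiding of the center provides the R-matrix.
\end{proof}

\subsection{Returning to the base category}

\begin{cor}\label{cor-descend}
Assume that the forgetful functor $\zz_T(\cc)\to\cc$ has a left adjoint, and let $\hZ_T$ be the resulting bimonad, with unit $u$. Then $\zz_T(\cc)\simeq\hZ_T\ti\cc$. There is a comonoidal distributive law $\Lambda\co\hZ_TT\to T\hZ_T$ such that
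\[
D_T=T\circ_\Lambda\hZ_T
\]
is a quasitriangular bimonad, with a strict monoidal braided isomorphism $D_T\ti\cc\simeq\zz(T\ti\cc)$ over $\cc$.
\end{cor}

\begin{proof}
Suppose a parallel pair $(M,\sigma)\rightrightarrows(M',\sigma')$ has an absolute coequalizer $q\co M'\to Q$ in $\cc$. Then $q\ot N$ and $N\ot q$ are coequalizers, so $\sigma'_N$ induces a unique isomorphism $Q\ot N\to N\ot Q$. Since the $q\ot N$ are epimorphisms, these isomorphisms are natural, satisfy \eqref{eq-half}, and make $q$ a coequalizer in $\zz_T(\cc)$. By Beck's theorem \cite[VI.7]{ML}, the comparison functor $\zz_T(\cc)\to\hZ_T\ti\cc$ is an isomorphism. Now apply Theorem~\ref{thm-relative}, (F2) and (F3).
\end{proof}

We call $D_T$ the \emph{double} of $T$. Let $\widehat\partial_{X,N}\co X\ot N\to N\ot\hZ_TX$ be the half braiding of $\hZ_TX$ precomposed with $u_X\ot N$. The descriptions in (F2) and (F3), together with \eqref{eq-tilde}, give
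\begin{gather}
(N\ot\Lambda_X)\,\widehat\partial_{TX,N}\,h^l_{X,N}=h^r_{N,\hZ_TX}\,T(\widehat\partial_{X,N}),\label{eq-law}\\
R_{X,Y}=\bigl(T(u_Y)\ot\eta_{\hZ_TX}\bigr)\,\widehat\partial_{X,FY}\,(X\ot\eta_Y).\label{eq-R}
\end{gather}
Two questions remain: whether the left adjoint exists, and whether $D_T$ is Hopf. By Section~\ref{sect-examples}, either answer can be negative.

\section{Stable centralizers}\label{sect-stable}

In this section, $T$ is a Hopf monad on a monoidal category $\cc$. We introduce stable centralizers and use them to produce the left adjoint required in Corollary~\ref{cor-descend}.

\subsection{Definition and criteria}
For objects $X,B,W$ of $\cc$, let $\NN(X,B;W)$ be the collection of families
\[
\xi_N\co X\ot N\ot B\to N\ot W
\]
of morphisms of $\cc$ which are natural in the $T$-module $N$. They correspond bijectively to families $\xi'_Y\co X\ot Y\ot B\to TY\ot W$ natural in the object $Y$ of $\cc$, by
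\begin{equation}\label{eq-families}
\xi'_Y=\xi_{FY}(X\ot\eta_Y\ot B),\qquad\xi_N=(r_N\ot W)\xi'_N .
\end{equation}
A \emph{centralizer} of $T$ is an endofunctor $Z=Z_T$ of $\cc$ with morphisms $\partial_{X,N}\co X\ot N\to N\ot ZX$, natural in $X$ and $N$, such that the map
\begin{equation}\label{eq-stable}
\Hom_\cc(ZX\ot B,W)\to\NN(X,B;W),\qquad f\mapsto(N\ot f)(\partial_{X,N}\ot B),
\end{equation}
is bijective for $B=\un$ and all $X,W$. By \eqref{eq-families}, this is the definition of \cite[Section 5.1]{BV12}, and $T$ is \emph{centralizable} if it has a centralizer. We say that the centralizer is \emph{stable} if \eqref{eq-stable} is bijective for every $B$. Universal properties with a parameter are familiar from reconstruction theory; compare \cite{Par}.

A centralizer $(Z',\partial')$ of $T^\mop$ has morphisms $\partial'_{X,N}\co N\ot X\to Z'X\ot N$. When it is stable, $\Hom_\cc(B\ot Z'X,W)$ classifies natural families $B\ot N\ot X\to W\ot N$. If $\cc$ is braided, composing with braidings shows that $T$ is centralizable exactly when $T^\mop$ is. The same equivalence holds for autonomous $\cc$ \cite[Remark 5.8]{BV12}.

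\begin{prop}\label{prop-criteria}
Assume that $\cc$ is closed.
\begin{enumerate}
\item[(a)] If $\cc$ is autonomous or has enough duals, every centralizer of $T$ is stable.
\item[(b)] If $\cc$ is cocomplete and $TY$ has a left dual for all $Y$ in a dense subcategory $\aaa$, then $ZX=\int^{Y\in\aaa}\ldual{(TY)}\ot X\ot Y$ is a stable centralizer of $T$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $B$ has a left dual, \eqref{eq-stable} is the composite of the bijections
\[
\Hom_\cc(ZX\ot B,W)\simeq\Hom_\cc(ZX,W\ot\ldual{B})\simeq\NN(X,\un;W\ot\ldual{B})\simeq\NN(X,B;W).
\]
The map \eqref{eq-stable} is natural in $B$, and both of its sides send colimits in $B$ to limits. So it is bijective for every $B$.

(b) By \eqref{eq-families} and (D), $\NN(X,B;W)$ is the set of families $X\ot Y\ot B\to TY\ot W$ natural in $Y\in\aaa$. These correspond to dinatural families $\ldual{(TY)}\ot X\ot Y\ot B\to W$, and $?\ot B$ preserves the coend.
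\end{proof}

\subsection{The monad structure}
Let $(Z,\partial)$ be a stable centralizer of $T$. For modules $N_1,\dots,N_n$, write $\mathbf N=N_1\ot\dots\ot N_n$, and let $\partial^n\co X\ot\mathbf N\to\mathbf N\ot Z^nX$ be obtained by applying $\partial$ to $N_1,\dots,N_n$ in turn.

\begin{lem}\label{lem-multi}
The map $f\mapsto(\mathbf N\ot f)(\partial^n\ot B)$ is a bijection from $\Hom_\cc(Z^nX\ot B,W)$ to the families $X\ot\mathbf N\ot B\to\mathbf N\ot W$ which are natural in $N_1,\dots,N_n$.
\end{lem}
\begin{proof}
Fix $N_2,\dots,N_n$, with product $\mathbf N'$. Stability, applied to the objects $\mathbf N'\ot B$ and $\mathbf N'\ot W$, turns such a family into a unique morphism $ZX\ot\mathbf N'\ot B\to\mathbf N'\ot W$. By uniqueness, this morphism is natural in $N_2,\dots,N_n$. We conclude by induction on $n$.
\end{proof}

\begin{prop}\label{prop-monad}
\begin{enumerate}
\item[(a)] The functor $Z$ is a monad, and $Z\ti\cc\simeq\LL_T(\cc)$ over $\cc$.
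\item[(b)] If $T$ is regular, then $\hZ_T=Z$ is a left Hopf monad. It is a Hopf monad if $T^\mop$ is also regular and has a stable centralizer.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We follow \cite[Section 5]{BV12}, with Lemma~\ref{lem-multi} in place of the calculus of coends. Set $u_X=\partial_{X,\un}$ and define $m_X\co Z^2X\to ZX$ by $(N_1\ot N_2\ot m_X)\partial^2=\partial_{X,N_1\ot N_2}$. Both $mZ(m)$ and $mm_Z$ correspond to $\partial_{X,N_1\ot N_2\ot N_3}$, so they are equal. Taking $N_1=\un$ or $N_2=\un$ gives the unit axioms.

Morphisms $a\co ZM\to M$ correspond to natural families $\sigma_N=(N\ot a)\partial_{M,N}$. By Lemma~\ref{lem-multi}, the equations \eqref{eq-half} translate into $am_M=aZ(a)$ and $au_M=\id_M$. In the same way, a morphism commutes with the families $\sigma$ if and only if it commutes with the morphisms $a$.

(b) By (a) we have $\hZ_T=Z$. Let $(M,\sigma)$ be a $Z$-module and $k\co Z(X\ot M)\to ZX\ot M$ the left Hopf operator. It is $Z$-linear and $ku_{X\ot M}=u_X\ot M$, whence
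\[
(N\ot k)\partial_{X\ot M,N}=(\partial_{X,N}\ot M)(X\ot\sigma_N).
\]
Under \eqref{eq-stable}, the map $\Hom_\cc(k,W)$ thus becomes the map $\NN(X,M;W)\to\NN(X\ot M,\un;W)$ given by precomposition with $X\ot\sigma_N$. This is bijective, so $k$ is invertible.

Inverting half braidings identifies the relative center of $T^\mop$ with $\zz_T(\cc)$, with reversed product. Hence $\hZ_{T^\mop}\simeq(\hZ_T)^\mop$. Under the additional hypothesis this is a left Hopf monad, so $\hZ_T$ is also a right Hopf monad.
\end{proof}

\subsection{Inverting the universal half braiding}
When $T$ is not regular, $Z$ has too many modules. We correct this by adjoining an inverse to $\sigma$. Stability is what allows the equation $\sigma\sigma^{-1}=\id$ to be written as a single relation in $\cc$.

\begin{prop}\label{prop-envelope}
Assume that $\cc$ is closed and has countable colimits, and that $T$ and $T^\mop$ have stable centralizers. Then $\zz_T(\cc)\to\cc$ has a left adjoint, and $\hZ_T$ preserves colimits.
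\end{prop}

\begin{proof}
Let $(Z,\partial)$ and $(Z',\partial')$ be the two centralizers. Since $\NN(?,\un;W)$ sends colimits to limits, $Z$ preserves colimits. So do $Z'$, $S=Z\sqcup Z'$, and the free monad $S^*=\coprod_{n\geq0}S^n$ on $S$. The functor $S^*$ is the coproduct of all words in $Z$ and $Z'$. An $S^*$-module is an object $M$ with arbitrary morphisms $a\co ZM\to M$ and $a'\co Z'M\to M$, or equivalently with natural families
\[
\sigma_N=(N\ot a)\partial_{M,N},\qquad\tau_N=(a'\ot N)\partial'_{M,N}.
\]
Thus $\zz_T(\cc)$ is the full subcategory of $S^*\ti\cc$ defined by \eqref{eq-half} and the equations $\sigma_N\tau_N=\id$ and $\tau_N\sigma_N=\id$.

Let $\epsilon\co Z\un\to\un$ correspond to the identity family in $\NN(\un,\un;\un)$. By stability, the family $\partial_{Z'X,N}\,\partial'_{X,N}\in\NN(\un,X;ZZ'X)$ corresponds to a morphism $\kappa_X\co Z\un\ot X\to ZZ'X$, natural in $X$. The elements $\sigma\tau$ and $\id$ of $\NN(\un,M;M)$ then correspond to $aZ(a')\kappa_M$ and $\epsilon\ot M$. Define $\epsilon'\co Z'\un\to\un$ and $\kappa'_X\co X\ot Z'\un\to Z'ZX$ symmetrically. The four conditions defining $\zz_T(\cc)$ become
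\begin{gather*}
au_M=\id_M,\qquad am_M=aZ(a),\\
aZ(a')\kappa_M=\epsilon\ot M,\qquad a'Z'(a)\kappa'_M=M\ot\epsilon' .
\end{gather*}
Consider the colimit-preserving functor
\[
KX=X\sqcup Z^2X\sqcup(Z\un\ot X)\sqcup(X\ot Z'\un).
\]
Let $p,q\co K\to S^*$ have components $(u,m,\kappa,\kappa')$ and $(\id,\id,\epsilon\ot ?,?\ot\epsilon')$, followed by the inclusions of the relevant words. An $S^*$-module $(M,b)$ lies in $\zz_T(\cc)$ if and only if $bp_M=bq_M$.

Let $\nu$ be the product of $S^*$, and let $\pi\co S^*X\to Q$ be the coequalizer of the two $S^*$-linear morphisms $S^*KS^*X\to S^*X$ extending $\nu_Xp_{S^*X}$ and $\nu_Xq_{S^*X}$. As $S^*$ preserves coequalizers, $Q$ has an action $b$ making $\pi$ a coequalizer of $S^*$-modules. We have
\[
bp_QK(\pi)=\pi\nu_Xp_{S^*X}=\pi\nu_Xq_{S^*X}=bq_QK(\pi),
\]
and $K(\pi)$ is an epimorphism. Hence $Q$ lies in $\zz_T(\cc)$. By naturality of $p$ and $q$, any $S^*$-linear morphism from $S^*X$ to an object of $\zz_T(\cc)$ coequalizes the pair, and so factors uniquely through $\pi$. Therefore $Q=\hZ_TX$ is free on $X$. Finally, $\hZ_T$ preserves colimits because it is a coequalizer of functors that do.
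\end{proof}

\section{The double of a Hopf monad on a closed category}\label{sect-double}

In this section, we state the main theorem. Its proof uses a result on distributive laws and a description of the internal Homs of the center, and is completed in Section~\ref{sect-proof-main}.

\subsection{The main theorem}

\begin{thm}\label{thm-main}
Let $T$ be a Hopf monad on a closed monoidal category $\cc$, with a stable centralizer $Z_T$. Assume one of the following:
\begin{enumerate}
\item[(i)] $T$ is regular;
\item[(ii)] $\cc$ has countable colimits and $T^\mop$ has a stable centralizer.
\end{enumerate}
Then:
\begin{enumerate}
\item[(a)] The functor $\zz_T(\cc)\to\cc$ is monadic. Its bimonad $\hZ_T$ preserves colimits, and equals $Z_T$ in case {\rm(i)}.
\item[(b)] The double $D_T=T\circ_\Lambda\hZ_T$ is a quasitriangular Hopf monad on $\cc$, with R-matrix \eqref{eq-R}. There is a strict monoidal braided isomorphism $D_T\ti\cc\simeq\zz(T\ti\cc)$ over $\cc$.
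\item[(c)] The transformation $T(\Lambda)$ is invertible. If $T$ reflects isomorphisms or $\cc$ is autonomous, then $\Lambda$ is invertible and $D_T\simeq\hZ_T\circ_\Omega T$ with $\Omega=\Lambda^{-1}$.
\end{enumerate}
\end{thm}

Proposition~\ref{prop-criteria}(a), applied to $T$ and $T^\mop$, gives:

\begin{cor}\label{cor-dense}
Let $\cc$ be a closed monoidal category with countable colimits and enough duals. The conclusions of Theorem~\ref{thm-main} hold for every Hopf monad $T$ on $\cc$ such that $T$ and $T^\mop$ are centralizable.
\end{cor}

\begin{rem}
A centralizable Hopf monad on an autonomous category satisfies the hypotheses of case (i), and $Z_T$ is a Hopf monad by Proposition~\ref{prop-monad}(b). Take $N=FY$ in \eqref{eq-law} and precompose with $T(X\ot\eta_Y)$. This gives for $\Lambda^{-1}$ the equation that characterizes the canonical distributive law in \cite[Remark 6.2]{BV12}. Moreover $\Lambda$ carries the R-matrix of \cite[Theorem 6.4]{BV12} to \eqref{eq-R}. So the double of \cite{BV12} is a special case of ours.
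\end{rem}

\begin{rem}
Hopf algebroids are the linear colimit-preserving Hopf monads on categories of bimodules \cite[Section 7]{BLV}. By Theorem~\ref{thm-main}(a), the double of a Hopf algebroid satisfying our hypotheses is again a Hopf algebroid. The hypotheses hold when the algebroid is finitely generated projective on both sides: apply Proposition~\ref{prop-criteria}(b) to the free bimodules of finite rank. This recovers the two-sided statement on doubles in \cite{Sch17}.
\end{rem}

\subsection{Invertibility of distributive laws}
On an autonomous category, every comonoidal distributive law between Hopf monads is invertible \cite[Proposition 4.12]{BV12}. This fails in general (Example~\ref{exa-subsets}), but the following part of it remains true.

\begin{prop}\label{prop-inv}
Let $P$ be a bimonad and $T$ a Hopf monad on a monoidal category, and let $\Lambda\co PT\to TP$ be a comonoidal distributive law. If $D=T\circ_\Lambda P$ is a left Hopf monad, then $T(\Lambda)$ is invertible.
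\end{prop}

\begin{proof}
Let $\tT$ be the lift given by (F2). It is a Hopf monad, since its Hopf operators lie over those of $T$. Identify $D$-modules with $\tT$-modules, let $\tF\co P\ti\cc\to D\ti\cc$ be the free module functor, and set $C=\tF\un$. The $T$-module underlying $C$ is $F\un$. Let $u$ be the unit of $P$, and consider the $T$-linear morphism $i=T(u_X)\co FX\to DX$.

The morphism $T(\Lambda_X)$ underlies $\tF(\Lambda_X)$. By adjunction and the Yoneda lemma, it is invertible provided $\Hom_P(\Lambda_X,W)$ is bijective for every $D$-module $W$. By (F2), this map is the bottom row of the commutative square
\[
\begin{array}{ccc}
\Hom_D(DX\ot C,W)&\xrightarrow{\ g\,\mapsto\,g(i\ot C)\ }&\Hom_T(FX\ot C,W)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
\Hom_P(DX,W)&\xrightarrow{\quad f\,\mapsto\,fi\quad}&\Hom_\cc(TX,W),
\end{array}
\]
whose columns are precomposition with $\id\ot\eta_\un$. The columns are bijective by Lemma~\ref{lem-ext}, applied to $\tT$ and to $T$. The same lemma, applied to $D$ and to $T$, identifies both sets of the top row with $\Hom_\cc(X\ot C,W)$. Since $i\eta_X$ is the unit of $D$, the top row becomes the identity. Hence the bottom row is bijective.
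\end{proof}

\subsection{Internal Homs in the center}
Schauenburg \cite[Section 3]{Sch17} lifts internal Homs to centers by using duals of the modules $N$. Here the two centralizers replace those duals.

\begin{prop}\label{prop-closed}
Under the hypotheses of Theorem~\ref{thm-main}, the category $\zz(T\ti\cc)$ is closed and its forgetful functor to $\cc$ preserves internal Homs.
\end{prop}

\begin{proof}
Let $(M,\sigma)$ and $(M',\sigma')$ be objects of $\zz(T\ti\cc)$. By (F1), there is a left internal Hom $(A,e\co A\ot M\to M')$ in $T\ti\cc$. As $\sigma$ is a natural isomorphism in $T\ti\cc$, the pair $(A,e')$ with $e'=e\sigma_A$ is a right internal Hom in $T\ti\cc$. By (F1) again, both pairs are internal Homs in $\cc$.

\emph{Step 1: transposing families.} For a natural family $\xi\co X\ot\mathbf N\ot B\to\mathbf N\ot A$, set
\[
\xi^\flat=(\mathbf N\ot e)(\xi\ot M)\co X\ot\mathbf N\ot B\ot M\to\mathbf N\ot M'.
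\]
If $\xi$ corresponds to $f\co Z^nX\ot B\to A$ in Lemma~\ref{lem-multi}, then $\xi^\flat$ corresponds to $e(f\ot M)$. So $\xi\mapsto\xi^\flat$ is a bijection between natural families.

Suppose that $n=1$, $B=\un$, $X$ is a module, and $\xi^\flat$ is $T$-linear. We claim that $\xi$ is $T$-linear. Let $\zeta_N\co FX\ot N\to N\ot A$ be the linear extension of $\xi_N$. The families $\zeta^\flat$ and $\xi^\flat(r_X\ot N\ot M)$ are $T$-linear and both restrict to $\xi^\flat$, so they are equal. Since $\flat$ is injective, $\zeta_N=\xi_N(r_X\ot N)$. Precomposing with $h^l_{X,N}$ gives $r_{N\ot A}T(\xi_N)=\xi_Nr_{X\ot N}$, as claimed.

\emph{Step 2: a lax half braiding on $A$.} By Step 1 and the invertibility of $\sigma$, there is a unique natural family $\alpha_N\co A\ot N\to N\ot A$ with
\begin{equation}\label{eq-alpha}
(N\ot e)(\alpha_N\ot M)(A\ot\sigma_N)=\sigma'_N(e\ot N),
\end{equation}
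and it is $T$-linear. Taking $N=\un$ gives $\alpha_\un=\id_A$. Put $\xi=(N\ot\alpha_{N'})(\alpha_N\ot N')$. Using \eqref{eq-alpha} for $N'$ and then for $N$, we get
\begin{align*}
\xi^\flat(A\ot\sigma_{N\ot N'})
&=(N\ot\sigma'_{N'})(N\ot e\ot N')(\alpha_N\ot M\ot N')(A\ot\sigma_N\ot N')\\
&=\sigma'_{N\ot N'}(e\ot N\ot N').
\end{align*}
So $\xi^\flat=\alpha_{N\ot N'}^\flat$, and Step 1 with $n=2$ shows that $\alpha$ satisfies \eqref{eq-half}.

\emph{Step 3: invertibility of $\alpha$.} In case (i) this holds by assumption. In case (ii), consider the $T$-linear morphisms
\begin{align*}
x_N&=(N\ot e)\sigma_{N\ot A}\co M\ot N\ot A\to N\ot M',\\
y_N&=\sigma'_N(e'\ot N)\co M\ot A\ot N\to N\ot M'.
\end{align*}
Precompose \eqref{eq-alpha} with $\sigma_A\ot N$. Since $\alpha_N$ is $T$-linear, we have $(\alpha_N\ot M)\sigma_{A\ot N}=\sigma_{N\ot A}(M\ot\alpha_N)$, and we obtain
\[
x_N(M\ot\alpha_N)=y_N .
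\]
Step 1 also applies to $T^\mop$ and $(A,e')$, with $\flat$ replaced by $\xi\mapsto\xi^\sharp=(e'\ot N)(M\ot\xi)$. It provides a $T$-linear natural family $\beta_N\co N\ot A\to A\ot N$ with $\beta_N^\sharp=(\sigma'_N)^{-1}x_N$, that is,
\[
y_N(M\ot\beta_N)=x_N .
\]
The equality $y_N(M\ot\beta_N\alpha_N)=y_N$ gives $(\beta\alpha)^\sharp=\id^\sharp$. The equality $x_N(M\ot\alpha_N\beta_N)=x_N$, together with the naturality of $\sigma$ with respect to $\alpha_N\beta_N$, gives $(\alpha\beta)^\flat=\id^\flat$. By Step 1 with $X=\un$ and $B=A$, both $\beta\alpha$ and $\alpha\beta$ are identities.

\emph{Step 4: the universal property.} We now know that $(A,\alpha)$ is in $\zz(T\ti\cc)$. Let $(X,\rho)$ be another object of the center, let $f\co X\to A$ be $T$-linear, and put $g=e(f\ot M)$. Apply the injective map $\xi\mapsto\xi^\flat(X\ot\sigma_N)$ to the families $\alpha_N(f\ot N)$ and $(N\ot f)\rho_N$. By \eqref{eq-alpha}, the results are
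\[
\sigma'_N(g\ot N)\quad\text{and}\quad(N\ot g)(\rho_N\ot M)(X\ot\sigma_N).
\]
So $f$ is a morphism of the center if and only if $g$ is. Hence $((A,\alpha),e)$ is a left internal Hom in $\zz(T\ti\cc)$. Since $\sigma_A$ is a component of the braiding of the center, $((A,\alpha),e')$ is a right internal Hom there. We saw at the outset that both are internal Homs in $\cc$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}\label{sect-proof-main}
In case (i), Part (a) is Proposition~\ref{prop-monad}(a); the functor $Z_T$ preserves colimits because $\NN(?,\un;W)$ sends colimits to limits. In case (ii), Part (a) follows from Proposition~\ref{prop-envelope} and Corollary~\ref{cor-descend}. That corollary also makes $D_T$ a quasitriangular bimonad with $D_T\ti\cc\simeq\zz(T\ti\cc)$. By Proposition~\ref{prop-closed} and (F1), $D_T$ is a Hopf monad, which proves (b). Proposition~\ref{prop-inv} then shows that $T(\Lambda)$ is invertible, and so is $\Lambda$ if $T$ reflects isomorphisms. If $\cc$ is autonomous, then $T$ is regular, $\hZ_T$ is Hopf by Proposition~\ref{prop-monad}(b), and $\Lambda$ is invertible by \cite[Proposition 4.12]{BV12}. The rest of (c) is (F2). \qed

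\section{Faithfully flat Hopf monads}\label{sect-flat}

In this section, we show that a large class of Hopf monads is regular. For them the double has the same form as in \cite{BV12}.

\subsection{The lax center and the center}
A Hopf monad $T$ on $\cc$ is \emph{faithfully flat} if $\cc$ has equalizers of coreflexive pairs, $T$ preserves them, and $T$ reflects isomorphisms.

\begin{thm}\label{thm-regular}
On a closed monoidal category with enough duals, every faithfully flat Hopf monad $T$ is regular. In particular, the lax center of $T\ti\cc$ equals its center.
\end{thm}

The proof is given in Section~\ref{sect-proof-regular}; it does not assume centralizability. The case $T=1_\cc$ goes back to \cite{DPS}. For flat Hopf algebroids, half braidings can be inverted by explicit formulas; see \cite[Lemmas 5.5 and 5.6]{HS}.

\begin{cor}\label{cor-flat}
Let $T$ be a centralizable faithfully flat Hopf monad on a closed monoidal category $\cc$ with enough duals. Then there is an invertible comonoidal distributive law $\Omega\co TZ_T\to Z_TT$, the composite $Z_T\circ_\Omega T$ is a quasitriangular Hopf monad, and
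\[
(Z_T\circ_\Omega T)\ti\cc\simeq\zz(T\ti\cc)
\]
as braided categories. The centralizer $Z_T$ is a left Hopf monad. It is a Hopf monad if $T^\mop$ is centralizable too, for instance if $\cc$ is braided.
\end{cor}

\begin{proof}
Both $T$ and $T^\mop$ are regular by Theorem~\ref{thm-regular}, and centralizers are stable by Proposition~\ref{prop-criteria}(a). Apply case (i) of Theorem~\ref{thm-main} and Proposition~\ref{prop-monad}(b).
\end{proof}

\subsection{Hopf modules}
The module $C=F\un$ is a coalgebra in $T\ti\cc$, with coproduct $T_2(\un,\un)$ and counit $T_0$. The \emph{coinvariant part} of a left $C$-comodule $(L,\lambda)$ in $T\ti\cc$ is the equalizer in $\cc$ of $\lambda$ and $\eta_\un\ot L$. This pair has the common retraction $T_0\ot L$.

Let $T$ be faithfully flat. The decomposition theorem for Hopf modules \cite[Section 6]{BLV} states that $X\mapsto(FX,T_2(\un,X))$ is an equivalence from $\cc$ to the category of such comodules, with the coinvariant part as quasi-inverse. We use two consequences.
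\begin{enumerate}
\item[(H1)] If $q\co Q\to L$ is the coinvariant part of a comodule, its linear extension $\bar q\co FQ\to L$ is invertible.
\item[(H2)] For an object $V$ and a module $N$, the morphism $\eta_V\ot N$ is the equalizer of $T_2(\un,V)\ot N$ and $\eta_\un\ot TV\ot N$. In particular it is a monomorphism.
\end{enumerate}
For (H2), note that $h^l_{V,N}$ is an isomorphism of comodules which carries $\eta_{V\ot N}$ to $\eta_V\ot N$.

\subsection{Proof of Theorem~\ref{thm-regular}}\label{sect-proof-regular}
Let $(M,\sigma)$ be an object of $\LL_T(\cc)$. By \eqref{eq-tilde}, and since $T$ reflects isomorphisms, $\sigma$ is invertible as soon as $\widetilde\sigma$ is. Replacing $(M,\sigma)$ by $(FM,\widetilde\sigma)$, we may therefore assume that $M$ is a module and that $\sigma$ is $T$-linear. We shall descend $M\ot ?$ to an endofunctor $\Phi$ of $\cc$, where duals are available.

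\emph{Step 1: the functor $\Phi$.} For objects $V,W$ of $\cc$, put $L_W=M\ot FW$ and
\[
\psi_{V,W}=(\sigma_{FV}\ot FW)(M\ot T_2(V,W))\co L_{V\ot W}\to FV\ot L_W .
\]
This morphism is $T$-linear and natural in $V$ and $W$. The naturality of $\sigma$ with respect to $T_2$ and $T_0$, the equations \eqref{eq-half}, and the comonoidal axioms of $T$ give $(T_0\ot L_W)\psi_{\un,W}=\id$ and
\begin{equation}\label{eq-psi}
(T_2(V,V')\ot L_W)\psi_{V\ot V',W}=(FV\ot\psi_{V',W})\psi_{V,V'\ot W}.
\end{equation}
In particular $(L_W,\psi_{\un,W})$ is a $C$-comodule. Let $q_W\co\Phi W\to L_W$ be its coinvariant part. Then $\Phi$ is a functor, $q$ is natural, and $\bar q_W\co F\Phi W\to L_W$ is invertible by (H1).

\emph{Step 2: moving $V$ out of $\Phi$.} Let $V$ have a left dual. We claim that there is a unique $\theta_{V,W}\co\Phi(V\ot W)\to V\ot\Phi W$ such that
\begin{equation}\label{eq-theta}
(\eta_V\ot q_W)\theta_{V,W}=\psi_{V,W}\,q_{V\ot W}.
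\end{equation}
Call the right-hand side $g$. Equation \eqref{eq-psi} for the triple $(\un,V,W)$ gives $(T_2(\un,V)\ot L_W)g=\eta_\un\ot g$. By (H2), $g=(\eta_V\ot L_W)g'$ for a unique $g'$. Equation \eqref{eq-psi} for the triple $(V,\un,W)$ now gives
\[
(\eta_V\ot\eta_\un\ot L_W)g'=(\eta_V\ot\psi_{\un,W})g'.
\]
Cancelling the monomorphism $\eta_V\ot C\ot L_W$, we see that $g'$ equalizes $V\ot\eta_\un\ot L_W$ and $V\ot\psi_{\un,W}$. The functor $V\ot ?$ is a right adjoint, so the equalizer of this pair is $V\ot q_W$. This proves the claim, and shows that $\eta_V\ot q_W$ is a monomorphism.

By uniqueness, $\theta$ is natural in $V$ and $W$, and $\theta_{\un,W}=\id$. If $V$ and $V'$ have left duals, then
\begin{equation}\label{eq-theta2}
\theta_{V\ot V',W}=(V\ot\theta_{V',W})\theta_{V,V'\ot W}.
\end{equation}
Indeed, $\eta_V\ot\eta_{V'}\ot q_W$ is a monomorphism, by (H2) and because $V\ot ?$ preserves monomorphisms. By \eqref{eq-theta}, its composites with the two sides of \eqref{eq-theta2} are the two sides of \eqref{eq-psi} precomposed with $q_{V\ot V'\ot W}$.

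\emph{Step 3: $\theta_{V,W}$ is invertible for dualizable $V$.} We use the standard argument for module functors; compare \cite{DSS}. Let $V^\vee$ be a right dual of $V$, with duality morphisms $\mathrm{ev}\co V\ot V^\vee\to\un$ and $\mathrm{coev}\co\un\to V^\vee\ot V$. The objects $V$ and $V^\vee$, and so their products, have left duals. Set
\[
\theta'=(\mathrm{ev}\ot\Phi(V\ot W))\,(V\ot\theta_{V^\vee,V\ot W})\,(V\ot\Phi(\mathrm{coev}\ot W)).
\]
Naturality and \eqref{eq-theta2} give
\begin{align*}
\theta'\theta_{V,W}&=\Phi(\mathrm{ev}\ot V\ot W)\,\Phi(V\ot\mathrm{coev}\ot W)=\id,\\
\theta_{V,W}\theta'&=(\mathrm{ev}\ot V\ot\Phi W)(V\ot\mathrm{coev}\ot\Phi W)=\id .
\end{align*}

\emph{Step 4: extension to all objects.} Put $Q=\Phi\un$, and let $j_V\co F(V\ot Q)\to FV\ot M\ot C$ be the linear extension of $\eta_V\ot q_\un$. For dualizable $V$ we have a natural isomorphism
\[
\Theta_V=F(\theta_{V,\un})\,\bar q_V^{\,-1}\co M\ot FV\to F(V\ot Q),
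\]
and taking linear extensions in \eqref{eq-theta} gives
\begin{equation}\label{eq-Theta}
j_V\Theta_V=\psi_{V,\un}.
\end{equation}
The functors $M\ot F(?)\simeq F(M\ot ?)$ and $F(?\ot Q)$ from $\cc$ to $T\ti\cc$ preserve colimits. By (D), the restriction of $\Theta$ to a dense subcategory of dualizable objects extends to a natural isomorphism on all of $\cc$, and \eqref{eq-Theta} holds for every object $V$.

\emph{Step 5: evaluation at a module.} Take for $V$ the object underlying a module $N$, and compose \eqref{eq-Theta} with $r_N\ot M\ot C$. The morphism $(r_N\ot M\ot C)j_N$ is the linear extension of $N\ot q_\un$, so it equals $(N\ot\bar q_\un)h^r_{N,Q}$. On the other side, we use the naturality of $\sigma$ with respect to $r_N\co FN\to N$. The result is
\[
(N\ot\bar q_\un)\,h^r_{N,Q}\,\Theta_N=(\sigma_N\ot C)(M\ot h^r_{N,\un}).
\]
Hence $\sigma_N\ot C$ is invertible. As $\sigma_N$ is $T$-linear, we have $(\sigma_N\ot C)h^r_{M\ot N,\un}=h^r_{N\ot M,\un}T(\sigma_N)$. So $T(\sigma_N)$ is invertible, and therefore so is $\sigma_N$. \qed

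\section{Examples and counterexamples}\label{sect-examples}

In this section, we exhibit a double which the earlier constructions do not reach, and we test the hypotheses and conclusions of Theorem~\ref{thm-main}.

\subsection{A double with few dualizable modules}

\begin{exa}\label{exa-group}
Let a group $G$ act on a commutative ring $K$, and let $\cc$ be the category of $K$-modules. The modules over $T=(K\rtimes G)\ot_K?$ are the $K$-modules with a semilinear action of $G$. Such actions pass to tensor products and Homs, so $T$ is a Hopf monad by (F1). It is faithfully flat because $K\rtimes G$ is a nonzero free right $K$-module.

Let $I_g$ be the ideal generated by the elements $a-g(a)$, $a\in K$. A natural family $X\ot Y\to TY\ot W$ amounts to its value at $Y=K$, which is a morphism $X\to\bigoplus_gW$ compatible with the endomorphisms of $K$. Multiplication by $a$ on $K$ induces multiplication by $g(a)$ on the summand indexed by $g$. Hence
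\[
\NN(X,\un;W)\simeq\Hom_K\Bigl(X,\bigoplus_{g\in G}\Hom_K(K/I_g,W)\Bigr).
\]
If $I_g=K$ for all but finitely many $g$, then $T$ is centralizable with $Z_T(X)=\bigoplus_gX/I_gX$. By Corollary~\ref{cor-flat}, all the conclusions of the theorem of \cite{BV12} hold for $T$. The double is an algebraic form of the inertia groupoid; compare \cite{Hin}.

For instance, let $G=\mathbb Z\times\mathbb Z/2$ act on $K=\mathbb C[x,y]$, the first factor by $x\mapsto x+1$ and the second by $y\mapsto-y$. Then $Z_T(\un)=K\oplus K/(y)$ is not dualizable, and neither is $TY$ for any $Y\neq0$. Moreover $T\ti\cc$ is not generated by dualizable objects. Indeed, the image of a dualizable module in the module $\bigoplus_{n\in\mathbb Z}K/(x-n)$ is finitely generated over $K$ and stable under translation, hence zero.
\end{exa}

\subsection{Limits of the theorem}
We fix a field $\kk$.

\begin{exa}[$Z_T$ must be replaced by $\hZ_T$]
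Let $\cc$ be the closed category of $\mathbb N$-graded vector spaces and $T=1_\cc$. A natural family is determined by its values on the one-dimensional objects of each degree, so $\NN(X,B;W)=\prod_{n\geq0}\Hom_\cc(X\ot B,W)$. Thus $T$ and $T^\mop$ have the stable centralizer $\kk[t]\ot ?$, with $t$ grouplike of degree $0$. This bimonad is not Hopf, and its modules form the lax center. Case (ii) of Theorem~\ref{thm-main} applies and gives $D_T=\hZ_T=\kk[t,t^{-1}]\ot ?$. The example also shows that Theorem~\ref{thm-regular} fails without enough duals.
\end{exa}

\begin{exa}[The order of the factors is forced]\label{exa-subsets}
Let $\cc$ be the set of subsets of the symmetric group $G=S_3$, ordered by inclusion, with the product of subsets. It is closed and cocomplete, and the singletons form a dense subcategory of invertible objects. Put $TX=X$ if $X$ has at most one element, and $TX=G$ otherwise. The fixed points $N$ of $T$ form a submonoid, and they satisfy $T(XN)=T(X)N$ and $T(NX)=NT(X)$. So $T$ is a Hopf monad.

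We have $XN\subset NW$ for all such $N$ if and only if $W$ contains every conjugate of $X$. Hence $T$ is regular and has the centralizer $Z_T(X)=\bigcup_gg^{-1}Xg$, so Theorem~\ref{thm-main} applies. If $X$ consists of one transposition, then $Z_TT(X)$ is the set of all transpositions, while $TZ_T(X)=G$. So $\Lambda$ is not invertible, and there is no natural transformation $TZ_T\to Z_TT$.
\end{exa}

\begin{exa}[Stability cannot be dropped]
Let $\cc$ be the chain $0<c<b<a<1$ with the following product: $1$ is the unit, $aa=ab=c$, and all other products of two elements different from $1$ are $0$. The product is monotone. It is associative because any product of three elements different from $1$ vanishes. It preserves joins in each variable, so $\cc$ is closed and cocomplete.

Take $T=1_\cc$. For each $x$, the set of $w$ such that $xy\leq yw$ for all $y$ is upward closed and contains $1$, so it has a least element. Thus $T$ is centralizable, and likewise so is $T^\mop$. The center is $\{0,c,1\}$. Its monad satisfies $D_T(ac)=0$ and $D_T(a)c=c$, so it is not a Hopf monad. In particular, Corollaries~\ref{cor-dense} and~\ref{cor-flat} fail without enough duals.
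\end{exa}

\begin{exa}[Centralizability cannot be dropped]
Let $G$ be an infinite abelian group, and let $T=\kk G\ot ?$ on the category of all vector spaces. The center of $T\ti\cc$ consists of the $G$-graded representations of $G$. For each $g$, take the trivial representation placed in degree $g$. The product of these objects in the center is their direct sum, so the forgetful functor to $\cc$ does not preserve products and is not monadic. Theorem~\ref{thm-relative} still applies, and gives the double as a Hopf monad on $G$-graded vector spaces.
\end{exa}

\begin{rem}
Two questions about the factor $\hZ_T$ are left open. We do not know whether it is always a Hopf monad in case (ii) of Theorem~\ref{thm-main}, nor whether the last assertion of Corollary~\ref{cor-flat} needs the centralizer of $T^\mop$. Neither question affects the conclusions about $D_T$.
\end{rem}

\end{document}
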